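\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,fullpage,tikz-cd,hyperref}

\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Glo}{\mathrm{Glo}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\FUN}{FUN}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Un}{Un}
\DeclareMathOperator{\Tw}{Tw}
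\DeclareMathOperator{\Glob}{Glob}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\laxlimdag}{laxlim^\dagger}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{un}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{recollection}[theorem]{Recollection}
\numberwithin{equation}{section}

\title{Globalizing and cocompleting parametrized $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how to freely adjoin the missing colimits to a parametrized $\infty$-category which already has some. Linskens solved this problem by a partially lax limit, for presentable categories over an orbital pair. We prove such a formula over every $\infty$-topos and relative to every set of morphisms. Over presheaf topoi, under a condition on pullbacks which holds for all orbital subcategories and all clefts, we also dispense with presentability, allow only some of the missing colimits to be adjoined, and compute the new left adjoints. In particular, globalization is a relative cocompletion for all compact Lie groups. Together with the universal properties of Brink and Lenz, this identifies $G$-global spectra with a partially lax limit of categories of equivariant spectra, for every compact Lie group $G$ and every family of groups.
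\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Homotopy theory provides many families of categories\footnote{Throughout, `category' means $\infty$-category and `topos' means $\infty$-topos.} $\CC_X$, contravariant in $X$, whose restriction functors have left adjoints only along a distinguished class of maps. Genuine equivariant spectra, for instance, can be induced along subgroup inclusions, but inflation has no left adjoint. In parametrized category theory these left adjoints are colimits. One may therefore ask for the universal way of adding the missing ones while keeping those already present. The result is called the \emph{relative cocompletion}.

Linskens discovered that it can have a very concrete form. Let $T$ be a small category with a wide subcategory $S$, and let $\CC\colon T^\op\to\Cat$ be a functor. An object of the \emph{partially lax limit} $\laxlimdag_{(T_{/X})^\op}\CC$ is a coherent system of objects $s(Y)\in\CC_Y$ for $Y\to X$ and maps $g^*s(Y)\to s(Y')$ for $g\colon Y'\to Y$, which are equivalences when $g$ lies in $S$.

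\begin{un}[{\cite[Theorem A and \S4]{Lin24}}]
Suppose that $T$ is orbital and that $S\subset T$ is an orbital subcategory. Then the forgetful functor from $T$-presentable to $S$-presentable $T$-categories has a left adjoint, which sends $\CC$ to $X\mapsto \laxlimdag_{(T_{/X})^\op}\CC$.
\end{un}

Orbitality asks that pullbacks of representable presheaves be finite coproducts of representables. It holds for the global indexing category of finite groups. It fails for compact Lie groups, since the pullback of $\bB 1\to\bB \mathrm{U}(1)\leftarrow\bB 1$ is a circle. Three problems are left open in \cite[\S2, \S4, \S5]{Lin24}: to extend the theorem to the clefts of \cite{CLL23}, to describe the left adjoints which have been adjoined, and to obtain the resulting description of $G$-global spectra for compact Lie groups and arbitrary families. We solve all three. Our first result needs no condition on the base or on the maps.

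\begin{definition}
Let $\CB$ be a topos, let $S$ be a set of morphisms of $\CB$, and let $\CC$ be a sheaf of presentable categories on $\CB$. We call $\CC$ \emph{$S$-presentable} if restriction along every base change of a map in $S$ has a left adjoint, and these adjoints satisfy the Beck--Chevalley condition. We let
\[
\CP_S(\CC)_X\subset\laxlimdag_{(\CB_{/X})^\op}\CC
\]
be the full subcategory of those systems which satisfy descent, where the marked maps are the base changes of maps in $S$.
\end{definition}

\begin{introthm}\label{thmA}
Let $\CB$ be any topos, $S$ any set of morphisms of $\CB$, and $\CC$ an $S$-presentable $\CB$-category. Then $\CP_S(\CC)$ is a presentable $\CB$-category, and there is a fully faithful $S$-cocontinuous functor $I\colon\CC\to\CP_S(\CC)$ which induces an equivalence
\[
\Fun^{\mathrm L}(\CP_S(\CC),\CD)\xrightarrow{\ \sim\ }\Fun^S(\CC,\CD)
\]
between cocontinuous and $S$-cocontinuous functors, for every presentable $\CB$-category $\CD$. Thus $\CP_S$ is left adjoint to the forgetful functor.
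\end{introthm}

Over a presheaf topos we can say more. Call a wide subcategory $S\subset T$ \emph{admissible} if the pullback of a map in $S$ along a map $Y'\to Y$ of $T$ can be built by colimits from maps $Z\to Y'$ in $S$. Orbital subcategories and clefts are admissible, and so is $T$ itself. For admissible $S$ the category $\CP_S(\CC)_X$ is the partially lax limit over $T_{/X}$, so Theorem~\ref{thmA} contains the theorem above. In this setting presentability is unnecessary, and one can stop at any intermediate class of colimits.

\begin{introthm}\label{thmB}
Let $T$ be any small category and let $S\subset U$ be admissible subcategories of $T$. The forgetful functor from $U$-cocomplete to $S$-cocomplete $T$-categories has a left adjoint $\CP_S^U$ with fully faithful unit. For $X\in T$ we have
\[
\CP_S^U(\CC)_X\simeq\laxlimdag_{(T^U_{/X})^\op}\CC,
\]
where $T^U_{/X}\subset T_{/X}$ is the full subcategory on the maps in $U$, marked by $S$. If $\CC$ is fiberwise presentable, then so is $\CP^U_S(\CC)$. For $U=T$ the functoriality in $X$ is given by restricting sections.
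\end{introthm}

The proof uses a formula for the adjoined left adjoints. Recall that $S$ is \emph{left cancellable} if $z\in S$ and $zg\in S$ imply $g\in S$. This holds for clefts.

\begin{introthm}\label{thmC}
Let $S\subset T$ be admissible and let $\CC$ be $S$-presentable. Let $f\colon Y\to X$ be a map of presheaves, let $s\in\CP_S(\CC)_Y$, and let $W\in T_{/X}$. Write $K\subset T_{/W\times_XY}$ for the full subcategory of those $Z$ whose projection $z\colon Z\to W$ lies in $S$. Then
\[
(f_!s)(W)\simeq\colim_{(g\colon Z'\to Z)\in\Tw(K)}z'_!\,g^*s(Z).
\]
If $S$ is left cancellable, then $(f_!s)(W)\simeq\colim_{Z\in K}z_!\,s(Z)$.
\end{introthm}

Two examples in Section~\ref{subsec:limits} explain why Theorems~\ref{thmA} and~\ref{thmB} are separate statements. The formula of Theorem~\ref{thmB} is false without admissibility, and the evident analogue of Theorem~\ref{thmA} for an intermediate class $U$ is false as well. We do not treat non-presentable categories over a general topos.

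\subsection{Compact Lie groups}

Let $\Glo$ be the global indexing category of all compact Lie groups and let $\Orb$ be the subcategory of injective homomorphisms. It is admissible, so the theorems above apply to the \emph{globalization} $\Glob\coloneqq\CP_\Orb$. Brink and Lenz \cite{BL26} recently proved universal properties for the global categories $\Sp_\bullet$ of equivariant spectra and $\Sp_{\bullet\text{-}\gl}$ of $G$-global spectra. Combining these with Theorem~\ref{thmA} gives the following.

\begin{introthm}\label{thmD}
There is an equivalence of global categories $\Sp_{\bullet\text{-}\gl}\simeq\Glob(\Sp_\bullet)$. Moreover, let $G$ be a compact Lie group and $\CF$ a class of compact Lie groups closed under isomorphisms and closed subgroups. Then the localization of $\Sp_{G\text{-}\gl}$ at the $\CF$-global equivalences is
\[
\laxlimdag_{(\Glo_{\CF/\bB G})^\op}\Sp_\bullet,
\]
where $\Glo_{\CF/\bB G}\subset\Glo_{/\bB G}$ is the full subcategory on the maps $\bB H\to\bB G$ with $H\in\CF$.
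\end{introthm}

For $G=1$ such a description is the main theorem of Linskens, Nardin and Pol \cite{LNP25}. For finite $G$ and the family of finite groups it is \cite[Corollary C]{Lin24}. Our deduction follows the strategy of \cite{Lin24}, and all comparison with point-set models is taken from \cite{BL26}.

Several other works are close to this one. Martini and Wolf \cite{MW21,MW22} developed cocompletions and presentability internal to a topos. Our contribution is the explicit formula for the relative cocompletion. Konovalov and Prikhodko \cite{KP26} study partially lax limits over compact Lie groups as globally equivariant local systems, including their presentability and functoriality, so in that setting Proposition~\ref{prop:presentable} overlaps with their work. Neugebauer and Zhu \cite{NZ26} identify gros topoi with partially lax limits of petit topoi. To our knowledge, the universal property for arbitrary $\CC$ was previously known only for orbital pairs.

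Our proof of Theorem~\ref{thmA} has two main ingredients. The first is to index sections on the whole topos, where all pullbacks exist, and to require descent. The second is that lax sections form a cofree cocartesian fibration, which makes the universal property visible on right adjoints.

\subsection*{Organization}
Section~\ref{sec:partial} sets up partial cocompleteness. Section~\ref{sec:lax} contains the facts we need about lax sections, and Section~\ref{sec:free} proves Theorem~\ref{thmA}. In Section~\ref{sec:presheaf} we prove Theorem~\ref{thmC} and then Theorem~\ref{thmB}. Section~\ref{sec:Lie} treats compact Lie groups.

\section{Partial cocompleteness}\label{sec:partial}

In this section we fix definitions and reduce the Beck--Chevalley condition over a presheaf topos to representable objects. We use universes of small, large and very large sets, and write $\Cat$ for the category of large categories. Limits and colimits are small unless we say otherwise.

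\begin{definition}
A \emph{$\CB$-category} over a topos $\CB$ is a limit-preserving functor $\CC\colon\CB^\op\to\Cat$. We write $\CC_X$ for its values, $f^*$ for its restriction functors, and $f_!$, $f_*$ for their left and right adjoints. It is \emph{fiberwise cocomplete} if all $\CC_X$ have colimits and all $f^*$ preserve them. It is \emph{fiberwise presentable} if moreover all $\CC_X$ are presentable. For $\CB=\PSh(T)$ a $\CB$-category is the same as a functor $T^\op\to\Cat$, and we call it a \emph{$T$-category}.
\end{definition}

Given a class $S$ of morphisms of $\CB$, we write $\widetilde S$ for the class of their base changes. We will often refer to a pullback square
\begin{equation}\label{eq:square}
\begin{tikzcd}
A'\arrow[r,"g'"]\arrow[d,"p'"'] & A\arrow[d,"p"]\\
Y'\arrow[r,"g"] & Y.
\end{tikzcd}
\end{equation}

\begin{definition}
A fiberwise cocomplete $\CB$-category is \emph{$S$-cocomplete} if $p^*$ has a left adjoint for every $p\in\widetilde S$, and the Beck--Chevalley map $p'_!g'^*\to g^*p_!$ is an equivalence for every square \eqref{eq:square} with $p\in\widetilde S$. It is \emph{$S$-presentable} if it is also fiberwise presentable.

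A $\CB$-functor $F$ between $S$-cocomplete categories is \emph{$S$-cocontinuous} if it preserves fiberwise colimits and $p_!F\to Fp_!$ is an equivalence for all $p\in\widetilde S$. We write $\Fun^S(\CC,\CD)$ for the category of such functors. When $S$ consists of all morphisms we omit it from the terminology and write $\Fun^{\mathrm L}$.
\end{definition}

In the fiberwise presentable case we may pass to right adjoints. The Beck--Chevalley condition then says that $p^*g_*\to g'_*p'^*$ is an equivalence.

\begin{lemma}\label{lem:colim}
Let $\CC$ be fiberwise cocomplete and let $p\colon A\to Y$ be a colimit in $\CB_{/Y}$ of maps $p_k\colon A_k\to Y$. If each $p_k^*$ has a left adjoint, then so does $p^*$, and
\[
p_!d\simeq\colim_k\,(p_k)_!(d|_{A_k}).
\]
If the Beck--Chevalley condition along $g\colon Y'\to Y$ holds for each $p_k$, then it holds for $p$. If a fiberwise cocontinuous functor commutes with each $(p_k)_!$, then it commutes with $p_!$.
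\end{lemma}

\begin{proof}
Since $\CC_A\simeq\lim\CC_{A_k}$, we have $\Hom(d,p^*c)\simeq\lim_k\Hom((p_k)_!(d|_{A_k}),c)$. This gives the formula. Colimits in $\CB$ are universal, so both comparison maps for $p$ are colimits of the corresponding maps for the $p_k$.
\end{proof}

\begin{definition}
Let $S$ be a wide subcategory of a small category $T$. For $Y\in T$ let $\langle S\rangle_Y\subset\PSh(T)_{/Y}$ be the closure under colimits of the maps $Z\to Y$ in $S$. We call $S$ \emph{admissible} if the base change of every map $Z\to Y$ in $S$ along every map $Y'\to Y$ in $T$ lies in $\langle S\rangle_{Y'}$. In this case $\overline S$ denotes the class of maps of presheaves whose base change to every representable $Y$ lies in $\langle S\rangle_Y$.
\end{definition}

For admissible $S$, pullback carries $\langle S\rangle_Y$ into $\langle S\rangle_{Y'}$, and $\widetilde S\subset\overline S$.

\begin{example}\label{ex:admissible}
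The core of $T$ is admissible. So is $T$ itself, and $\overline T$ consists of all maps. Orbital subcategories and clefts are admissible by definition. The right class of a factorization system is a cleft \cite[\S3]{CLL23}. Finally, the preimage of an admissible subcategory in a slice $T_{/X}$ is admissible.
\end{example}

The next lemma shows that our definitions agree with those of \cite{CLL23} for clefts and with those of \cite{Lin24} for orbital pairs.

\begin{lemma}\label{lem:criterion}
Let $S\subset T$ be admissible, and let $\CC$ be a fiberwise cocomplete $T$-category in which $p_!$ exists for all $p\in S$. Then $p_!$ exists for all $p\in\langle S\rangle_Y$ with $Y\in T$. If the Beck--Chevalley condition holds for the squares \eqref{eq:square} with $p\in S$ and $g\in T$, then $\CC$ is $\overline S$-cocomplete. A fiberwise cocontinuous functor between such categories which commutes with $p_!$ for $p\in S$ is $\overline S$-cocontinuous.
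\end{lemma}

\begin{proof}
By Lemma~\ref{lem:colim}, all assertions hold for $p\in\langle S\rangle_Y$ and $g\in T$. For a general $p\colon A\to B$ in $\overline S$, the functor $p^*$ is the limit over $Y\in T_{/B}$ of the functors $\CC_Y\to\CC_{A\times_BY}$. These have left adjoints commuting with the transition functors. Hence $p^*$ has a left adjoint, which commutes with restriction to each $Y$ \cite[Corollary 4.7.4.18]{HA}. The restrictions to representables are jointly conservative, so the remaining claims reduce to the representable case.
\end{proof}

\section{Partially lax limits and descent}\label{sec:lax}

In this section we define $\CP_S(\CC)$ and establish the properties of lax sections on which the later arguments rest. Let $\CC$ be a $\CB$-category with cocartesian unstraightening $\pi\colon\Un(\CC)\to\CB^\op$. For a full subcategory $K\subset\CB_{/X}$ put
\[
\Sec(K)\coloneqq\Fun_{/\CB^\op}(K^\op,\Un(\CC)).
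\]
A section $s$ has values $s(Y)\in\CC_Y$ and structure maps $g^*s(Y)\to s(Y')$ for $g\colon Y'\to Y$. We call $s$ \emph{strict at $g$} if this map is an equivalence, that is, if $s(g)$ is cocartesian. When $K$ is marked, $\laxlimdag_{K^\op}\CC\subset\Sec(K)$ is the full subcategory of sections which are strict at the marked maps.

For the rest of the section $\CC$ is fiberwise presentable, so that $\pi$ is also a cartesian fibration.

\begin{recollection}\label{rec}
We use the following standard facts.
\begin{enumerate}
\item The category $\Un(\CC)$ is locally small and complete, and $\pi$ preserves limits. A cone $e\to e_k$ over maps $g_k\colon Y_k\to Y$ is a limit if and only if $Y\simeq\colim Y_k$ and $e\simeq\lim_k (g_k)_*e_k$ in $\CC_Y$ \cite[\S4.3.1]{HTT}.
\item Limits and colimits in $\Sec(K)$ are computed pointwise. If $K$ is small, then $\Sec(K)$ is presentable \cite[Propositions 5.1.2.2 and 5.5.3.17]{HTT}.
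\item Let $\CD$ also be fiberwise presentable. A functor $\Un(\CC)\to\Un(\CD)$ over $\CB^\op$ has a right adjoint relative to $\CB^\op$ if and only if it has fiberwise right adjoints and preserves cocartesian edges. It has a relative left adjoint if and only if it has fiberwise left adjoints and preserves cartesian edges \cite[Proposition 7.3.2.6]{HA}.
\item Let $\Tw(K)\to K\times K^\op$ be the twisted arrow category. Then
\[
\Hom_{\Sec(K)}(s,t)\simeq\lim_{(g\colon Z'\to Z)\in\Tw(K)^\op}\Hom_{\CC_{Z'}}(g^*s(Z),t(Z')).
\]
This follows from the end formula for natural transformations \cite[Proposition 5.1]{GHN17} by taking the fiber over the identity of $K^\op\to\CB^\op$.
\end{enumerate}
\end{recollection}

\begin{definition}
A \emph{sheaf section} over $X$ is a section $s\in\Sec(\CB_{/X})$ which preserves limits as a functor $(\CB_{/X})^\op\to\Un(\CC)$. We let $\CP_S(\CC)_X$ be the category of sheaf sections which are strict at every map in $\widetilde S$. For $f\colon Y\to X$, restriction along the postcomposition functor $\CB_{/Y}\to\CB_{/X}$ defines $f^*\colon\CP_S(\CC)_X\to\CP_S(\CC)_Y$.
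\end{definition}

An object $c\in\CC_X$ determines a cocartesian section $\ul c$, with $\ul c(y\colon Y\to X)=y^*c$. It is a sheaf section because $\CC$ preserves limits. It is the relative left Kan extension of its value at the initial object of $(\CB_{/X})^\op$, so
\begin{equation}\label{eq:Iev}
\Hom(\ul c,s)\simeq\Hom(c,s(X)).
\end{equation}

\begin{lemma}\label{lem:strict}
Let $s$ be a sheaf section over $X$ and let $Y\in\CB_{/X}$.
\begin{enumerate}
\item The maps $A\to Y$ at which $s$ is strict are closed under colimits in $\CB_{/Y}$.
\item Suppose $\CC$ is $\{p\}$-cocomplete, and consider a commutative square in $\Un(\CC)$ over \eqref{eq:square}. If its edges over $g$ and $g'$ are cartesian and its edge over $p'$ is cocartesian, then its edge over $p$ is cocartesian.
\item Suppose $\CC$ is $\{p\}$-cocomplete, where $p\colon A\to Y$, and let $Y=\colim Y_k$. If $s$ is strict at each base change $p_k\colon A_k\to Y_k$, then $s$ is strict at $p$.
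\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the counit $\ul{s(Y)}\to s|_{\CB_{/Y}}$ is a map of limit-preserving functors. It is an equivalence at $A$ exactly when $s$ is strict at $A\to Y$.

For (2), write $e_Y,e_{Y'},e_A,e_{A'}$ for the vertices. Under the equivalences $e_Y\simeq g_*e_{Y'}$ and $e_A\simeq g'_*e_{A'}$, the map $p^*e_Y\to e_A$ is the composite of the two equivalences
\[
p^*g_*e_{Y'}\longrightarrow g'_*p'^*e_{Y'}\longrightarrow g'_*e_{A'}.
\]

For (3), we have $A=\colim A_k$. Thus $s(Y)\simeq\lim(g_k)_*s(Y_k)$ and $s(A)\simeq\lim(g'_k)_*s(A_k)$. Since $p^*$ preserves limits, $p^*s(Y)\to s(A)$ is the limit of the maps $p^*(g_k)_*s(Y_k)\to(g'_k)_*s(A_k)$. These are equivalences by (2).
\end{proof}

\begin{proposition}\label{prop:site}
Let $S\subset T$ be admissible and let $\CC$ be an $S$-presentable $T$-category. Then restriction is an equivalence
\[
\CP_S(\CC)_X\xrightarrow{\ \sim\ }\laxlimdag_{(T_{/X})^\op}\CC,
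\]
natural in $X\in\PSh(T)$, where $T_{/X}$ is marked by the maps in $S$.
\end{proposition}

\begin{proof}
We have $\PSh(T)_{/X}\simeq\PSh(T_{/X})$. By the universal property of presheaves and Recollection~\ref{rec}(1), restriction identifies sheaf sections over $X$ with $\Sec(T_{/X})$. Suppose a sheaf section is strict at the maps in $S$. By Lemma~\ref{lem:strict}(1) it is strict at all of $\langle S\rangle_Y$ for $Y\in T_{/X}$. By Lemma~\ref{lem:strict}(3) it is then strict at every map in $\widetilde S$.
\end{proof}

We finish with the fact that lax sections form a cofree cocartesian fibration. This is known, and \cite{AHM26} contains a much more general statement. We include the short proof.

\begin{proposition}\label{prop:cofree}
There is a functor $\ev\colon\Un(\Sec(\CB_{/\bullet}))\to\Un(\CC)$ over $\CB^\op$, given by $(X,s)\mapsto s(X)$, with the following property. For every $\CD\colon\CB^\op\to\Cat$, composition with $\ev$ is an equivalence of categories
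\[
\mathrm{Nat}(\CD,\Sec(\CB_{/\bullet}))\xrightarrow{\ \sim\ }\Fun_{/\CB^\op}(\Un(\CD),\Un(\CC)).
\]
The inverse sends $R$ to the transformation $\widetilde R$ with $\widetilde R_X(d)=R\circ\ul d$.
\end{proposition}

\begin{proof}
By \cite[Theorem 7.4]{GHN17}, $\Un(\CD)$ is a weighted colimit of $\CD$. So the functor $\Un\colon\Fun(\CB^\op,\Cat)\to\Cat_{/\CB^\op}$ preserves large colimits, and it has a right adjoint $\Gamma$ by the adjoint functor theorem in the next universe. Since $\Un(J\times\CD)\simeq J\times\Un(\CD)$ for every category $J$, the adjunction equivalences extend to functor categories. The unstraightening of $\Hom(-,X)$ is $(\CB_{/X})^\op$, so the Yoneda lemma gives $\Gamma(\Un(\CC))_X\simeq\Sec(\CB_{/X})$ naturally in $X$. Let $\ev$ be the counit. The two formulas follow from naturality in $\CD$, applied to maps $\Hom(-,X)\to\CD$.
\end{proof}

\section{Freely adding parametrized colimits}\label{sec:free}

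We now prove Theorem~\ref{thmA}. Fix a topos $\CB$, a set $S$ of morphisms of $\CB$, and an $S$-presentable $\CB$-category $\CC$. We first show that $\CP_S(\CC)$ is presentable. The formula for $f_*$ in Step 3 is the one used for orbital categories in \cite[\S3.2, \S4]{Lin24}.

\begin{proposition}\label{prop:presentable}
The functor $\CP_S(\CC)$ is a presentable $\CB$-category, and its fiberwise limits are computed pointwise. For $f\colon Y\to X$, a map $f^*t\to s$ in $\CP_S(\CC)_Y$ exhibits $t$ as $f_*s$ if and only if the edge
\begin{equation}\label{eq:push}
t(W)\longrightarrow t(W\times_XY)\longrightarrow s(W\times_XY)
\end{equation}
of $\Un(\CC)$ is cartesian for every $W\in\CB_{/X}$.
\end{proposition}

\begin{proof}
\emph{Step 1: descent.} Let $\CK$ be a complete, locally small category. A limit-preserving functor $(\CB_{/X})^\op\to\CK$ is the same as a functor $\Phi\colon\CK^\op\to\CB_{/X}$ such that $\Hom_{/X}(W,\Phi(-))$ is representable for every $W\in\CB_{/X}$. Restriction of functors corresponds to pullback of $\Phi$.

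Let $X=\colim X_k$. Descent in $\CB$ gives $\Fun(\CK^\op,\CB_{/X})\simeq\lim\Fun(\CK^\op,\CB_{/X_k})$. The objects $W$ satisfying the representability condition are closed under colimits, and $W\simeq\colim W\times_XX_k$. So the condition can be checked on the $X_k$. Hence the category of limit-preserving functors $(\CB_{/X})^\op\to\CK$ takes colimits in $X$ to limits.

Applying this to $\CK=\Un(\CC)$ and $\CK=\CB^\op$ and passing to fibers, we see that sheaf sections satisfy descent. Strictness at $\widetilde S$ can be checked on the $X_k$ by Lemma~\ref{lem:strict}(3). Thus $\CP_S(\CC)$ is a $\CB$-category.

\emph{Step 2: the fibers.} Choose a small full subcategory $K\subset\CB_{/X}$ such that $a\colon\PSh(K)\to\CB_{/X}$ is the localization at a set $\Sigma$ of maps. Every $t\in\Sec(K)$ extends uniquely to a limit-preserving functor $\bar t\colon\PSh(K)^\op\to\Un(\CC)$ lying over $a$. For $M\in\PSh(K)$ the functor
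\[
\Sec(K)\to\CC_{aM},\qquad t\mapsto\bar t(M)\simeq\lim_{Z\to M}(Z\to aM)_*\,t(Z)
\]
is a small limit of right adjoints between presentable categories, so it is a right adjoint.

Sheaf sections correspond to those $t$ for which $\bar t$ inverts $\Sigma$. By Lemma~\ref{lem:strict}(3), a sheaf section lies in $\CP_S(\CC)_X$ once it is strict at the maps $p\in\widetilde S$ with target in $K$. Since $S$ is a set, there is only a set of these up to equivalence, and each such $p^*$ is a right adjoint. So $\CP_S(\CC)_X$ is the full subcategory of $\Sec(K)$ on which a set of transformations between right adjoints are invertible.

Pass to left adjoints and evaluate on sets of generators. This exhibits $\CP_S(\CC)_X$ as the category of local objects for a set of maps. It is therefore presentable and closed under limits in $\Sec(K)$ \cite[Proposition 5.5.4.15]{HTT}. In particular, evaluation at any object of $\CB_{/X}$ preserves limits.

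\emph{Step 3: the adjoints.} Let $s\in\CP_S(\CC)_Y$ and $t'\in\Sec(\CB_{/X})$. Postcomposition with $f$ is left adjoint to $-\times_XY$. So maps of sections $t'|_{\CB_{/Y}}\to s$ correspond, by the formula \eqref{eq:push}, to natural transformations $t'\to s(-\times_XY)$ lying over the projections $\mathrm{pr}\colon W\times_XY\to W$. These factor uniquely through the pointwise cartesian lift
\[
t\to s(-\times_XY),\qquad t(W)=\mathrm{pr}_*\,s(W\times_XY).
\]
The section $t$ is a sheaf section, because colimits in $\CB$ are universal and $\mathrm{pr}_*$ preserves limits. It is strict at $\widetilde S$ by Lemma~\ref{lem:strict}(2). Hence $f^*$ has a right adjoint, characterized as claimed.

The functor $f^*$ therefore preserves colimits. It also preserves limits, as these are pointwise, so it has a left adjoint. Finally, let $g\colon X'\to X$, and let $f'\colon Y'\to X'$ and $g'\colon Y'\to Y$ be the base changes. For $W\in\CB_{/X'}$ we have $W\times_{X'}Y'\simeq W\times_XY$. So the criterion \eqref{eq:push} shows that $g^*f_*\to f'_*g'^*$ is an equivalence. Passing to left adjoints gives the Beck--Chevalley condition for every pullback square.
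\end{proof}

\begin{lemma}\label{lem:right}
A $\CB$-functor $F\colon\CC\to\CD$ between $S$-presentable categories is $S$-cocontinuous if and only if $\Un(F)$ has a relative right adjoint $R$ which preserves cocartesian edges over $\widetilde S$.
\end{lemma}

\begin{proof}
By Recollection~\ref{rec}(3), $R$ exists if and only if $F$ preserves fiberwise colimits. It preserves cocartesian edges over $p$ if and only if $p^*R\to Rp^*$ is an equivalence. This map is conjugate to $p_!F\to Fp_!$.
\end{proof}

Let $I\colon\CC\to\CP_S(\CC)$, $c\mapsto\ul c$, be the $\CB$-functor which corresponds to the identity of $\Un(\CC)$ under Proposition~\ref{prop:cofree}. From now on we use the same name for a $\CB$-functor and its unstraightening.

\begin{lemma}\label{lem:unit}
The functor $I$ is fully faithful and $S$-cocontinuous, with relative right adjoint $\ev$. The category $\CP_S(\CC)_X$ is generated under colimits by the objects $y_!I(c)$, for $y\colon Y\to X$ and $c\in\CC_Y$.
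\end{lemma}

\begin{proof}
The equivalence $\id\simeq\ev\circ I$ is fiberwise a unit by \eqref{eq:Iev}. Since $I$ preserves cocartesian edges, it is the unit of a relative adjunction. The functor $\ev$ sends the cocartesian edge $s\to p^*s$ to $s(p)$. So $I$ is $S$-cocontinuous by Lemma~\ref{lem:right}.

We have $\Hom(y_!I(c),s)\simeq\Hom(c,s(Y))$. Let $Y$ range over the category $K$ from Step 2 above, and $c$ over generators of $\CC_Y$. We obtain a set of objects which jointly detect equivalences, and such a set generates a presentable category under colimits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
It remains to show that $I^*\colon\Fun^{\mathrm L}(\CP_S(\CC),\CD)\to\Fun^S(\CC,\CD)$ is an equivalence for presentable $\CD$.

\emph{Essential surjectivity.} Let $F\colon\CC\to\CD$ be $S$-cocontinuous, with relative right adjoint $R$. Then $R$ preserves limits, cartesian edges, and cocartesian edges over $\widetilde S$. So for $d\in\CD_X$ the section $R\circ\ul d$ lies in $\CP_S(\CC)_X$. Proposition~\ref{prop:cofree} gives a $\CB$-functor $\widetilde R\colon\CD\to\CP_S(\CC)$ with $\ev\circ\widetilde R\simeq R$.

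We claim that $\widetilde R$ has a relative left adjoint. First,
\[
\Hom(y_!I(c),\widetilde R(d))\simeq\Hom(c,R(y^*d))\simeq\Hom(y_!F(c),d).
\]
The objects $s$ for which $\Hom(s,\widetilde R(-))$ is corepresentable are closed under colimits. By Lemma~\ref{lem:unit}, $\widetilde R$ therefore has fiberwise left adjoints.

Next let $f\colon Y\to X$ and $d\in\CD_Y$, and consider the map $f^*\widetilde R(f_*d)\to\widetilde R(d)$ induced by the counit. For $w\colon W\to X$, the edge \eqref{eq:push} is the image under $R$ of the edge $w^*f_*d\to d|_{W\times_XY}$ of $\Un(\CD)$. The latter is cartesian by base change in $\CD$, and hence so is its image. Thus $\widetilde R$ commutes with $f_*$, that is, it preserves cartesian edges.

By Recollection~\ref{rec}(3), $\widetilde R$ has a relative left adjoint $\widetilde F$, and $\widetilde F$ is a $\CB$-functor. It is cocontinuous by Lemma~\ref{lem:right}, since $\widetilde R$ preserves all cocartesian edges. Both $\widetilde FI$ and $F$ are relative left adjoints of $\ev\circ\widetilde R\simeq R$, so they are equivalent.

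\emph{Full faithfulness.} Let $L,M\colon\CP_S(\CC)\to\CD$ be cocontinuous. By Lemma~\ref{lem:right} the right adjoint $L^R$ of $L$ is a $\CB$-functor. Put $N=L^RM$. By adjunction and Proposition~\ref{prop:cofree} there is a commutative diagram
\[
\begin{tikzcd}
\Hom(L,M)\arrow[r,"\sim"]\arrow[d] & \Hom(\id,N)\arrow[r,"\sim"]\arrow[d] & \Hom(\ev,\ev\circ N)\arrow[d]\\
\Hom(LI,MI)\arrow[r,"\sim"] & \Hom(I,NI)\arrow[r,"\sim"] & \Hom(\ev\circ I,\ev\circ NI),
\end{tikzcd}
\]
whose vertical maps are restriction along $I$. The right column is formed in functors over $\CB^\op$. The adjunction $I\dashv\ev$ has invertible unit, so it induces an adjunction $(-\circ\ev)\dashv(-\circ I)$ with invertible unit. The right vertical map is the resulting equivalence $\Hom(\ev,\ev\circ N)\simeq\Hom(\id,\ev\circ NI)$. So the left vertical map is an equivalence.
\end{proof}

\section{Left adjoints and partial cocompletions}\label{sec:presheaf}

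For this section we fix a small category $T$ and an admissible subcategory $S$. We first compute the left adjoints in $\CP_S(\CC)$. Since the answer involves only colimits, we can then remove the assumption of presentability.

\subsection{Computing the left adjoints}

Let $\CC$ be $S$-presentable. For a full subcategory $K\subset T_{/X}$, marked by $S$, write $\Sec^S(K)=\laxlimdag_{K^\op}\CC$. This category is closed under limits and colimits in $\Sec(K)$. It is presentable by the argument in Step 2 of Proposition~\ref{prop:presentable}. We identify $\Sec^S(T_{/X})$ with $\CP_S(\CC)_X$ using Proposition~\ref{prop:site}.

We call $K$ \emph{$S$-closed} if it contains the source of every marked map whose target lies in $K$.

\begin{proposition}\label{prop:Kan}
If $K\subset T_{/X}$ is $S$-closed, then the restriction $j^*\colon\CP_S(\CC)_X\to\Sec^S(K)$ has a fully faithful left adjoint $j_!$ and a fully faithful right adjoint $j_*$. The latter is given by
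\[
(j_*t)(W)\simeq\lim_{(z\colon Z\to W)\in (K_{/W})^\op}z_*t(Z).
\]
\end{proposition}

\begin{proof}
The formula describes relative right Kan extension, which is a fully faithful right adjoint to $\Sec(T_{/X})\to\Sec(K)$ \cite[\S4.3.2]{HTT}. Let $t\in\Sec^S(K)$ and regard $r=j_*t$ as a sheaf section. We must show that $r$ is strict at each map $p\colon A\to W$ in $S$.

Let $\langle K\rangle\subset\PSh(T_{/X})$ be the closure of $K$ under colimits. It is a coreflective subcategory equivalent to $\PSh(K)$, and the coreflection of $W$ is $W^K=\colim_{Z\in K_{/W}}Z\to W$. The formula for $j_*$ says that $r(W)\to r(W^K)$ is cartesian. The same holds for $A$.

For $Z\in K_{/W}$, the map $A\times_WZ\to Z$ lies in $\langle S\rangle_Z$. As $K$ is $S$-closed, $A\times_WZ$ lies in $\langle K\rangle$, and $r$ is strict at this map by Lemma~\ref{lem:strict}(1). Now take the colimit over $Z$. We find that $A\times_WW^K$ lies in $\langle K\rangle$, and by Lemma~\ref{lem:strict}(3) that $r$ is strict at $A\times_WW^K\to W^K$.

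The projection $A\times_WW^K\to A$ is an equivalence on each object of $K$, so it is the coreflection of $A$. Lemma~\ref{lem:strict}(2) now shows that $r$ is strict at $p$.

Finally, $j^*$ preserves limits and colimits, so it has a left adjoint. This is fully faithful because the right adjoint is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
By base change we may assume that $W=X$ lies in $T$. Let $K_0\subset T_{/X}$ be the full subcategory on the maps in $S$. It is $S$-closed, and $K\subset T_{/Y}$ is its preimage. For $c\in\CC_X$ put $J(c)=j_*(\ul c|_{K_0})\in\CP_S(\CC)_X$.

Every $t\in\CP_S(\CC)_X$ agrees on $K_0$ with $\ul{t(X)}$, and $K_0$ contains the terminal object. Hence
\[
\Hom(t,J(c))\simeq\Hom_{\Sec(K_0)}(t|_{K_0},\ul c|_{K_0})\simeq\Hom(t(X),c).
\]
For $V\in T_{/Y}$ we have $K_{/V}\simeq(K_0)_{/V}$. So $f^*J(c)$ is the relative right Kan extension of its restriction to $K$, which is the section $Z\mapsto z^*c$. Using Recollection~\ref{rec}(4) we obtain equivalences, natural in $c$,
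\begin{align*}
\Hom((f_!s)(X),c)&\simeq\Hom(s,f^*J(c))\simeq\Hom_{\Sec(K)}(s|_K,\,Z\mapsto z^*c)\\
&\simeq\lim_{(g\colon Z'\to Z)\in\Tw(K)^\op}\Hom(z'_!g^*s(Z),c).
\end{align*}
The Yoneda lemma gives both the diagram in the statement and the first formula.

If $S$ is left cancellable, every map of $K$ lies in $S$, so both sections over $K$ are cocartesian. Their mapping space is then computed in $\lim_{K^\op}\CC$, and equals $\lim_{Z\in K^\op}\Hom(z_!s(Z),c)$. This gives the second formula.
\end{proof}

\subsection{Removing presentability}

We apply the preceding results in the next universe, and use the word \emph{big} for the notions interpreted there. We write $\FUN$ for categories of functors which preserve large fiberwise colimits. The method of closing up inside a larger cocompletion is that of \cite[\S5.3.6]{HTT}.

For a large cocomplete category $\CK$, let $\widehat\CK$ be the category of functors from $\CK^\op$ to large spaces which preserve small limits. It is big presentable, and the Yoneda embedding $\CK\to\widehat\CK$ preserves small colimits. Functors out of $\CK$ which preserve small colimits extend uniquely to functors out of $\widehat\CK$ which preserve large colimits \cite[Proposition 5.3.6.2]{HTT}. For a fiberwise cocomplete $T$-category $\CC$, we define $\widehat\CC$ by applying this construction at each object of $T$.

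\begin{lemma}\label{lem:big}
Let $\CC$ be $S$-cocomplete. Then $\widehat\CC$ is big $S$-presentable. The composite $\eta\colon\CC\to\widehat\CC\to\CP_S(\widehat\CC)$ is fully faithful and $S$-cocontinuous. For every big presentable $T$-category $\CE$ it induces an equivalence
\[
\FUN^{\mathrm L}(\CP_S(\widehat\CC),\CE)\simeq\Fun^S(\CC,\CE).
\]
\end{lemma}

\begin{proof}
For $p\in S$, both functors in the adjunction $p_!\dashv p^*$ preserve small colimits, so the adjunction extends to $\widehat\CC$. By Lemma~\ref{lem:colim}, for every $p\in\langle S\rangle_Y$ the functor $p_!$ exists for $\widehat\CC$ and restricts to that of $\CC$.

For $p\colon Z\to Y$ in $S$ and $g\in T$, the Beck--Chevalley map of $\widehat\CC$ is therefore an equivalence on $\CC_Z$. Its source and target preserve large colimits, so it is an equivalence on $\widehat\CC_Z$. By Lemma~\ref{lem:criterion}, $\widehat\CC$ is big $S$-presentable and $\CC\to\widehat\CC$ is $S$-cocontinuous.

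A fiberwise cocontinuous functor $\CC\to\CE$ extends uniquely to $\widehat\CC$. By the same argument, the extension commutes with $p_!$ for $p\in S$ if and only if the original functor does. Thus $\FUN^S(\widehat\CC,\CE)\simeq\Fun^S(\CC,\CE)$. Now apply Theorem~\ref{thmA} in the next universe.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $\CC$ be $S$-cocomplete. For $X\in T$ let $\CQ_X\subset\CP_S(\widehat\CC)_X$ be the closure under small colimits of the objects $u_!\eta(c)$, where $u\colon Z\to X$ lies in $U$ and $c\in\CC_Z$. We show that $\CP^U_S(\CC)\coloneqq\CQ$ has the required properties.

\emph{Step 1: $\CQ$ is $U$-cocomplete.} By Lemma~\ref{lem:colim}, $\CQ_X$ contains $v_!\eta(d)$ for all $v\colon A\to X$ in $\langle U\rangle_X$ and $d\in\CC_A$. Since $U$ is admissible, base change shows that $\CQ$ is stable under restriction along maps of $T$. Since $U$ is closed under composition, $\CQ$ is stable under $u_!$ for $u\in U$. By Lemma~\ref{lem:colim} it is then stable under $v_!$ for $v\in\langle U\rangle_X$.

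Lemma~\ref{lem:criterion} shows that $\CQ$ is $U$-cocomplete and that the inclusion $J\colon\CQ\to\CP_S(\widehat\CC)$ is $U$-cocontinuous. Moreover $\eta\simeq J\iota$ for a fully faithful $S$-cocontinuous functor $\iota\colon\CC\to\CQ$.

\emph{Step 2: the formula.} The subcategory $K=T^U_{/X}$ is $S$-closed. Let $\mathcal L=\laxlimdag_{K^\op}\widehat\CC$ and let $\mathcal L_0=\laxlimdag_{K^\op}\CC$. Then $\mathcal L_0$ is a full subcategory of $\mathcal L$ closed under small colimits. Proposition~\ref{prop:Kan} provides a fully faithful left adjoint $j_!\colon\mathcal L\to\CP_S(\widehat\CC)_X$.

For $u\colon Z\to X$ in $U$, let $\lambda_u\colon\widehat\CC_Z\to\mathcal L$ be left adjoint to evaluation at $u$. Comparing right adjoints gives $j_!\lambda_u\simeq u_!I$, and hence $\lambda_u\simeq j^*u_!I$. For $c\in\CC_Z$, Theorem~\ref{thmC} expresses each value of $u_!I(c)$ as a small colimit of objects of $\CC$. So $\lambda_u(c)\in\mathcal L_0$.

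The evaluation functor $\mathcal L\to\prod_u\widehat\CC_Z$ is conservative and preserves colimits. It has the left adjoint $(c_u)\mapsto\coprod_u\lambda_u(c_u)$, so it is monadic. Thus every object of $\mathcal L$ is the geometric realization of its bar resolution. For an object of $\mathcal L_0$, the previous paragraph shows inductively that the terms of this resolution are small coproducts of objects $\lambda_u(c)$ with $c\in\CC_Z$.

So $\mathcal L_0$ is the closure of these objects under small colimits. It follows that $j_!$ restricts to an equivalence $\mathcal L_0\simeq\CQ_X$. In particular $\CQ_X$ is a large category, and it is presentable if $\CC$ is fiberwise presentable. For $U=T$ the functor $j_!$ is the identity, so $\CQ$ is the $T$-subcategory of $\CC$-valued sections.

\emph{Step 3: the universal property.} Apply Lemma~\ref{lem:big} to $\CQ$ and $U$, obtaining $\eta'\colon\CQ\to\CP_U(\widehat\CQ)$. There are big cocontinuous functors
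\[
\alpha\colon\CP_S(\widehat\CC)\to\CP_U(\widehat\CQ),\qquad\beta\colon\CP_U(\widehat\CQ)\to\CP_S(\widehat\CC)
\]
with $\alpha\eta\simeq\eta'\iota$ and $\beta\eta'\simeq J$. Then $\beta\alpha\eta\simeq\eta$, so $\beta\alpha\simeq\id$.

The essential image of $\eta'$ is closed under small colimits and the functors $u_!$. The functor $\alpha J$ is $U$-cocontinuous and sends $\iota(\CC)$ into this image. By the definition of $\CQ$ it follows that $\alpha J\simeq\eta'\theta$ for some $\theta\colon\CQ\to\CQ$. Now $J\theta\simeq\beta\eta'\theta\simeq\beta\alpha J\simeq J$, and $J$ is fully faithful, so $\theta\simeq\id$. Hence $\alpha\beta\eta'\simeq\alpha J\simeq\eta'$, and so $\alpha\beta\simeq\id$.

Since $\alpha$ is an equivalence, Lemma~\ref{lem:big} shows that
\[
\iota^*\colon\Fun^U(\CQ,\CE)\to\Fun^S(\CC,\CE)
\]
is an equivalence for every big presentable $\CE$. Given a $U$-cocomplete $\CD$, take $\CE=\CP_U(\widehat\CD)$. It contains $\CD$ as a full subcategory closed under small colimits and the functors $u_!$. A $U$-cocontinuous functor $\CQ\to\CE$ therefore lands in $\CD$ if and only if its restriction to $\CC$ does. Thus $\Fun^U(\CQ,\CD)\simeq\Fun^S(\CC,\CD)$.
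\end{proof}

\subsection{Two counterexamples}\label{subsec:limits}

We write $\Spc$ for the category of spaces.

\begin{example}
The formula of Theorem~\ref{thmB} requires a hypothesis on $S$, even for $U=T$. Let $T=[1]\times[1]$, labelled as in \eqref{eq:square}, and let $S$ consist of $p$ and the identities. The constant $T$-category $\CC$ with value $\Spc$ is $S$-presentable, since restriction along any base change of $p$ is an equivalence.

We have $T_{/Y'}=\{p'\colon A'\to Y'\}$ and $p'\in\widetilde S$. So by Theorem~\ref{thmA} the relative cocompletion has value $\Spc$ at $Y'$. But $p'\notin S$, so the partially lax limit over $T_{/Y'}$ is $\Fun([1],\Spc)$.
\end{example}

\begin{example}
One might hope to combine Theorems~\ref{thmA} and~\ref{thmB}, and describe $\CP^U_S(\CC)_X$ for every presheaf $X$ by limit-preserving sections on the category of maps $A\to X$ in $\overline U$. This fails.

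Let $T$ be the poset $Y_1\leftarrow V\to Y_2$. Let $S$ be its core, and let $U$ consist of $V\to Y_1$ and the identities. Both are admissible. Let $\CC_{Y_2}=\Spc$ and let $\CC_{Y_1}=\CC_V$ be the terminal category. By Theorem~\ref{thmB}, $\CP^U_S(\CC)$ has the same three values as $\CC$. So its value at the terminal presheaf $1$ is $\Spc$.

On the other hand, $A\to1$ lies in $\overline U$ if and only if $A(Y_2)\to A(V)$ is an equivalence. These presheaves form the free cocompletion of the arrow $Y_2\to 1$. The limit-preserving sections therefore form the lax limit of the equivalence $\CC_1\to\CC_{Y_2}$, which is $\Fun([1],\Spc)$.
\end{example}

\section{Globalization and compact Lie groups}\label{sec:Lie}

We now specialize to the category $\Glo$. Its objects are symbols $\bB G$ for compact Lie groups $G$. The space $\Glo(\bB H,\bB G)$ is the homotopy orbit space of the conjugation action of $G$ on the space of continuous homomorphisms $H\to G$.

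The surjective and injective homomorphisms form a factorization system \cite[\S6]{LNP25}. So $\Orb$ is admissible and left cancellable. We put $\Glob=\CP_\Orb$. \emph{Equivariantly presentable} means $\Orb$-presentable, and \emph{globally presentable} means presentable. By Proposition~\ref{prop:site},
\[
\Glob(\CC)_{\bB G}\simeq\laxlimdag_{(\Glo_{/\bB G})^\op}\CC.
\]

\begin{example}
Let $\alpha\colon H\to G$ be a homomorphism and let $s\in\Glob(\CC)_{\bB H}$. For $W=\bB G$, the category $K$ of Theorem~\ref{thmC} is the category of orbits $H/L$ with $L\cap\ker\alpha=1$. Hence
\[
(\alpha_!s)(\bB G)\simeq\colim_{H/L,\ L\cap\ker\alpha=1}\mathrm{ind}_L^G\,\mathrm{res}^H_L\,s(\bB H).
\]
For $G=1$ this is the homotopy orbit object of the $H$-action on $\mathrm{res}^H_1s(\bB H)$.
\end{example}

\subsection{Recollection}

We use the following results of Brink and Lenz, which are stated in the introduction of \cite{BL26}. The global category of equivariant spaces is the free equivariantly presentable global category, so it is $\bB G\mapsto\langle\Orb\rangle_{\bB G}$. Every pointed equivariantly presentable global category $\CC$ is tensored over pointed equivariant spaces, compatibly with equivariant colimits. One calls $\CC$ \emph{$\Rep$-stable} if $S^V\otimes-$ is an autoequivalence of $\CC_{\bB G}$ for every $G$ and every finite-dimensional $G$-representation $V$.

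\begin{theorem}[\cite{BL26}]\label{thm:BL}
The global category $\Sp_\bullet$ is equivariantly presentable and $\Rep$-stable. For every global category $\CD$ with these properties, evaluation at the sphere spectrum is an equivalence $\Fun^\Orb(\Sp_\bullet,\CD)\simeq\CD_{\bB1}$.

The global category $\Sp_{\bullet\text{-}\gl}$ is globally presentable and $\Rep$-stable. For every $\CD$ with these properties, evaluation at the sphere spectrum is an equivalence $\Fun^{\mathrm L}(\Sp_{\bullet\text{-}\gl},\CD)\simeq\CD_{\bB1}$.
\end{theorem}

For $E\in\Sp_{H\text{-}\gl}$ we write $\pi_k^H(E)$ for the group of homotopy classes of maps $\Sigma^k\mathbb S\to E$. A map $\varphi$ in $\Sp_{G\text{-}\gl}$ is an \emph{$\CF$-global equivalence} if $\pi_*^H(\alpha^*\varphi)$ is an isomorphism for all $\alpha\colon H\to G$ with $H\in\CF$.

\subsection{Globalizing equivariant spectra}

For finite groups the next statement is part of \cite[Theorem D]{Lin24}.

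\begin{proposition}\label{prop:rep}
If $\CC$ is equivariantly presentable and $\Rep$-stable, then $\Glob(\CC)$ is $\Rep$-stable.
\end{proposition}

\begin{proof}
Limits and colimits in $\Glob(\CC)_{\bB G}$ are pointwise, so $\Glob(\CC)$ is pointed. Fix a $G$-representation $V$, and let $p\colon A\to\bB G$ be the object of $\langle\Orb\rangle_{\bB G}$ given by the unit sphere $S(V)$.

In any pointed equivariantly presentable global category we have $S(V)_+\otimes-\simeq p_!p^*$, since the tensoring preserves equivariant colimits. So $S^V\otimes-$ is the cofiber of the counit $p_!p^*\to\id$. By base change this cofiber defines an endofunctor $\Sigma^V$ of the restriction of the category to $\Glo_{/\bB G}$. Its value at $\alpha\colon\bB H\to\bB G$ is $S^{\alpha^*V}\otimes-$. In particular $\Sigma^V$ is an autoequivalence of $\CC|_{\Glo_{/\bB G}}$.

On the presentable category $\Glob(\CC)|_{\Glo_{/\bB G}}$, the functor $p_!p^*$ is a composite of parametrized left adjoints. So there $\Sigma^V$ is cocontinuous. Moreover $\Sigma^VI\simeq I\Sigma^V$, because $I$ is $\overline\Orb$-cocontinuous by Lemma~\ref{lem:criterion}.

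By Proposition~\ref{prop:site} and Theorem~\ref{thmA}, applied over $\Glo_{/\bB G}$, the category $\Glob(\CC)|_{\Glo_{/\bB G}}$ is the relative cocompletion of $\CC|_{\Glo_{/\bB G}}$. Its endofunctor $\Sigma^V$ is therefore the image of an autoequivalence under the relative cocompletion functor. Hence it is an autoequivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
By Theorem~\ref{thmA} and Proposition~\ref{prop:rep}, $\Glob(\Sp_\bullet)$ is globally presentable and $\Rep$-stable. For any $\CD$ with these properties, Theorems~\ref{thmA} and~\ref{thm:BL} give natural equivalences
\[
\Fun^{\mathrm L}(\Glob(\Sp_\bullet),\CD)\simeq\Fun^\Orb(\Sp_\bullet,\CD)\simeq\CD_{\bB1}\simeq\Fun^{\mathrm L}(\Sp_{\bullet\text{-}\gl},\CD).
\]
So there is an equivalence $\Sp_{\bullet\text{-}\gl}\simeq\Glob(\Sp_\bullet)$ which takes $\mathbb S$ to $I(\mathbb S)$.

The subcategory $K=\Glo_{\CF/\bB G}$ is $\Orb$-closed. By Proposition~\ref{prop:Kan}, the restriction
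\[
j^*\colon\Sp_{G\text{-}\gl}\simeq\Glob(\Sp_\bullet)_{\bB G}\longrightarrow\laxlimdag_{K^\op}\Sp_\bullet
\]
has a fully faithful right adjoint. It is therefore the localization at the maps it inverts.

It remains to identify these maps. For $\alpha\colon H\to G$, equation \eqref{eq:Iev} identifies $\pi_*^H(\alpha^*s)$ with the $H$-equivariant homotopy groups of the genuine $H$-spectrum $s(\alpha)$. For a closed subgroup $L\subset H$, strictness gives $\mathrm{res}^H_Ls(\alpha)\simeq s(\alpha|_L)$. Equivalences of $H$-spectra are detected by the homotopy groups at all closed subgroups, and $\CF$ is closed under these. So $j^*$ inverts exactly the $\CF$-global equivalences.
\end{proof}

\end{document}
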